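\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bcube}{\{-1,1\}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{A Short Proof of the Subspace Sketch Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{$\ell_p$ subspace sketch} of an $n\times d$ matrix $A$ is a bit string from which, for each fixed $x\in\R^d$, one can estimate $\|Ax\|_p^p$ within a factor of $1\pm\eps$ with probability $2/3$. Li, Wang and Woodruff proved that such a string needs $\widetilde\Omega(\eps^{-2}d)$ bits when $p\ge0$ is not a positive even integer and $d=\Omega(\log(1/\eps))$. Their proof rests on a spectral analysis of the matrix $(|\langle i,j\rangle|^p)$ indexed by the Boolean cube.

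We give a short elementary proof for the whole range of parameters. The hard matrix simply lists a random subset of the cube. A finite difference of a constant number of queries isolates the points of the subset on one hyperplane, and by Parseval's identity these counts determine most of the subset. The hypothesis on $p$ is used once, to say that $|t|^p$ is not a polynomial. The same proof covers $p=0$ and the standard $M$-estimators.
\end{abstract}

\section{Introduction}
Many algorithms for large data sets replace a tall matrix by a small summary and answer all later questions from the summary. Li, Wang and Woodruff~\cite{LWW} formalized this task as the \emph{subspace sketch problem}, and showed that its complexity gives lower bounds for coresets, streaming regression and embeddings of subspaces of $L_p$.

\begin{definition}\label{def:sketch}
Let $\phi:\R\to\R^{\ge0}$ and $\Phi(w)=\sum_i\phi(w_i)$. An \emph{$s$-bit subspace sketch} for $\Phi$ with accuracy $\eps$ is a randomized encoding of $n\times d$ matrices $A$, with $O(\log(nd))$-bit entries, into $\{0,1\}^s$, together with a query procedure. Given the encoding, the random coins and a vector $x\in\R^d$, the procedure returns a number $Q_\Phi(x)$. We require, for every $A$ and every $x$, that
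\[
\Pr\bigl\{|Q_\Phi(x)-\Phi(Ax)|\le\eps\,\Phi(Ax)\bigr\}\ge 2/3.
\]
\end{definition}

The main case is $\phi(t)=|t|^p$ for a constant $p\ge0$, with the convention $0^0=0$. We then speak of an $\ell_p$ subspace sketch and write $Q_p$. For $p>0$, estimating $\|Ax\|_p$ instead of its $p$-th power changes $\eps$ only by a constant factor.

For $p\in[0,2]$, linear sketches~\cite{Indyk,KNW} solve the problem with $\widetilde O(\eps^{-2}d)$ bits.\footnote{A tilde hides factors polynomial in $\log(nd/\eps)$. In our lower bounds it hides only powers of $\log(1/\eps)$.} When $p$ is a positive even integer, $\|Ax\|_p^p$ is a polynomial in $x$, and storing its $O(d^p)$ coefficients gives exact answers. The main theorem of~\cite{LWW} says that for every other $p$ the factor $\eps^{-2}$ is unavoidable. This paper asks:
\begin{center}
\emph{Can the lower bound be derived directly from the fact that $|t|^p$ is not a polynomial?}
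\end{center}

\subsection{Our Contributions}
We show that it can. The result is the following theorem, where $\Z^+$ denotes the positive integers.

\begin{theorem}[\cite{LWW}; informal version of Theorem~\ref{thm:main}]\label{thm:intro}
Fix $p\in[0,\infty)\setminus2\Z^+$. If $d=\Omega(\log(1/\eps))$ and $n=\widetilde\Omega(\eps^{-2}d)$, then every $\ell_p$ subspace sketch has $\widetilde\Omega(\eps^{-2}d)$ bits.
\end{theorem}

The theorem is not new; our contribution is the proof in Section~\ref{sec:lb}. It uses only the standard facts collected in Section~\ref{sec:prelim}. As in~\cite{LWW}, it suffices that $d\ge2\log_2(1/\eps)$, the bound loses no factor of $\log d$ or $\log n$, and the hard matrices have bounded condition number. In addition, our matrices have entries in $\{-1,0,1\}$ and are built in the same way for every $p$, including $p=0$.

The lower bounds of~\cite{LWW} for $M$-estimators need no further idea.

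\begin{theorem}[\cite{LWW}; informal version of Theorem~\ref{thm:m}]
The same bound holds for the $L_1$-$L_2$, Huber, Fair and Cauchy estimators and for the Tukey loss.
\end{theorem}

\subsection{Comparison with Prior Work}
\paragraph{Lower Bounds for Subspace Sketches.}
The proof in~\cite{LWW} diagonalizes the matrix $(|\langle i,j\rangle|^p)_{i,j}$ over the cube. Its middle eigenvalue is an alternating binomial sum, which is bounded below through an integral formula proved by analytic continuation. A Gram--Schmidt process then selects nearly orthogonal rows of a spectral truncation of the matrix. Random signs are encoded along these rows, and the resulting weights are bounded by a concentration inequality, shifted and rounded. The case $p=0$ and the Cauchy estimator need their own eigenvalue estimates. We keep the cube and its characters, the block diagonal construction and the $\mathsf{INDEX}$ bound from that proof, and we need none of the steps just listed.

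The later lower bounds that we know of are also spectral. Li, Lin and Woodruff~\cite{LLW} treat constant $d$ using spherical harmonics. Li~\cite{Li} proves an $\widetilde\Omega(\eps^{-2}d^2)$ bound, for non-even $p\ge1$ and larger $n$, when the sketch must be correct on all queries at once; we do not reprove this. His argument estimates derivatives of the query function and decodes by Parseval's identity, and in these two respects it is close to ours. It still depends on an integral formula for an eigenvalue, now of the matrix $(|\langle i,j\rangle|^{p-2})_{i,j}$. The coreset lower bound of Huang, Li and Wu~\cite{HLW} likewise bounds the singular values of a kernel matrix on the cube.

\paragraph{Reconstruction Attacks and Discrepancy.}
Decoding to any data set that is consistent with the noisy answers is the reconstruction attack of Dinur and Nissim~\cite{DN}. Dwork and Yekhanin~\cite{DY} observed that the Fourier coefficients of an $N$-bit string, each known up to $o(\sqrt N)$, reveal almost all of its bits. Liberty, Mitzenmacher, Thaler and Ullman~\cite{LMTU} turned reconstruction attacks into space lower bounds for sketches. Finite differencing was used for lower bounds in geometric discrepancy by Chazelle, Matou\v{s}ek and Sharir~\cite{CMS}.

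\paragraph{Connection with Banach Space Theory.}
For $p>0$ not an even integer, a measure $\mu$ on the line is determined by the function $z\mapsto\int|t+z|^p\,d\mu(t)$. This is the phenomenon behind the equimeasurability theorem of Plotkin~\cite{Plotkin} and Rudin~\cite{Rudin}. Our Lemma~\ref{lem:line} is a quantitative version for measures on an arithmetic progression, and we prove it from scratch.

\subsection{Our Techniques}
\paragraph{Warmup: $p=1$.}
Let $N=2^m$, and let $A$ have a row $(v,1)$ for each point $v$ of a set $S\subseteq\bcube^m$. For $y\in\{0,1\}^m$ and $z\in\Z$, the query $(y,z)$ estimates $F(z)=\sum_{v\in S}|\langle v,y\rangle+z|$. The last coordinate lets us slide the query along $z$, and
\[
F(z+1)-2F(z)+F(z-1)=2\cdot\#\{v\in S:\langle v,y\rangle=-z\}.
\]
So for $|z|\le m$, three queries count the points of $S$ on a hyperplane with error $\eps N\poly(m)$. The character indexed by $y$ is constant on each of the at most $m+1$ such hyperplanes that meet the cube. A signed sum of the counts therefore gives a Fourier coefficient of $S$, again with error $\eps N\poly(m)$. If this error is well below $\sqrt N$, then the Fourier coefficients determine most of $S$. We can thus store $\Omega(N)$ bits for $N=\eps^{-2}/\poly(m)$. Placing about $d/m$ such instances on the diagonal gives the factor $d$.

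\paragraph{General $p$.}
The second difference of $|t|$ is a single spike. For general $p$, a difference of high enough order is a summable sequence, and it is not identically zero because $|t|^p$ is not a polynomial. Along a sufficiently sparse arithmetic progression, one term of such a sequence outweighs all the others together. This serves as well as a single spike, and we pass to the progression by multiplying $y$ by a constant.

\section{Preliminaries}\label{sec:prelim}
We write $\kappa(A)$ for the ratio of the largest to the smallest singular value of $A$.

\paragraph{Finite Differences.}
Let $\Delta f(t)=f(t+1)-f(t)$. Since $\Delta^rf(t)=\sum_{j=0}^r(-1)^{r-j}\binom rj f(t+j)$, we have
\begin{equation}\label{eqn:diff}
|\Delta^rf(t)|\le2^r\max_{j\in\{0,\dots,r\}}|f(t+j)|.
\end{equation}
If $f$ is smooth on $[t,t+r]$, then $\Delta^rf(t)$ is an average of values of $f^{(r)}$ on that interval. If $\Delta^rf$ vanishes on $\Z$, then $f$ agrees on $\Z$ with a polynomial.

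\paragraph{Parseval's Identity.}
For $y\in\{0,1\}^m$ and $v\in\bcube^m$, let $\chi_y(v)=\prod_{i:y_i=1}v_i$. These $2^m$ functions are pairwise orthogonal, so every $u:\bcube^m\to\R$ satisfies
\begin{equation}\label{eqn:parseval}
2^{-m}\sum_{y}\Bigl(\sum_v u(v)\chi_y(v)\Bigr)^2=\sum_vu(v)^2=\|u\|_2^2.
\end{equation}

\paragraph{The $\mathsf{INDEX}$ Bound.}
We use the following standard form of the lower bound for $\mathsf{INDEX}$ (cf.~\cite{MNSW}).

\begin{lemma}\label{lem:index}
Let $X$ be uniform on $\{0,1\}^M$ and independent of the random coins $R$. Let $Z\in\{0,1\}^s$ be a function of $(X,R)$, and let $X'\in\{0,1\}^M$ be a function of $(Z,R)$. If the expected Hamming distance between $X$ and $X'$ is at most $M/4$, then $s\ge M/6$.
\end{lemma}
\begin{proof}
Let $h$ be the binary entropy function. By Fano's inequality and the concavity of $h$,
\[
M-s\le H(X\mid Z,R)\le\sum_i h\bigl(\Pr\{X_i\ne X_i'\}\bigr)\le Mh(1/4)\le5M/6.\qedhere
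\]
\end{proof}

\section{An $\widetilde\Omega(\eps^{-2}d)$ Lower Bound}\label{sec:lb}
In this section $p\in[0,\infty)\setminus2\Z^+$ is fixed, $\phi(t)=|t|^p$, and $\Phi(w)=\sum_i\phi(w_i)$. All constants depend only on $p$.

\subsection{Finite Differences of $|t|^p$}
\begin{lemma}\label{lem:summable}
There is an integer $r\ge1$ such that $0<\sum_{t\in\Z}|\Delta^r\phi(t)|<\infty$.
\end{lemma}
\begin{proof}
Take $r=\lceil p\rceil+2$. Away from the origin, $\phi^{(r)}(t)=O(|t|^{p-r})$. Hence $\Delta^r\phi(t)=O(t^{-2})$ as $|t|\to\infty$, and the sum is finite.

If the sum were zero, then $\phi$ would agree on $\Z$ with a polynomial $P$. Letting $t\to+\infty$ shows that $p=\deg P$ is an integer, and then $P(t)=t^p$. Now $P(-1)=1$ makes $p$ even and $P(0)=0$ makes $p$ positive, contrary to our assumption.
\end{proof}

\begin{lemma}\label{lem:line}
There are constants $L\in\Z^+$ and $\gamma>0$ with the following property. For every $m\ge1$ and every $\mu:\{-m,\dots,m\}\to\R$, some integer $z$ with $|z|\le L(m+1)$ satisfies
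\[
\Bigl|\sum_t\mu(t)\,\phi(Lt+z)\Bigr|\ge\gamma\max_t|\mu(t)|.
\]
\end{lemma}
\begin{proof}
Let $g=\Delta^r\phi$. By Lemma~\ref{lem:summable}, we can choose an integer $a$ with $g(a)\ne0$, and then an integer $L\ge|a|+r$ so large that $\sum_{|j|\ge L}|g(a+j)|\le|g(a)|/2$. Put $\gamma=2^{-r-1}|g(a)|$.

Let $F(z)=\sum_t\mu(t)\phi(Lt+z)$, and let $k$ maximize $|\mu(k)|$. Separating the term $t=k$ from the others,
\[
|\Delta^rF(a-Lk)|=\Bigl|\sum_t\mu(t)\,g\bigl(a+L(t-k)\bigr)\Bigr|
\ge|\mu(k)|\Bigl(|g(a)|-\sum_{|j|\ge L}|g(a+j)|\Bigr)\ge2^r\gamma\,|\mu(k)|.
\]
By~\eqref{eqn:diff}, $|F(z)|\ge\gamma|\mu(k)|$ for some $z\in\{a-Lk,\dots,a-Lk+r\}$. This $z$ has $|z|\le Lm+|a|+r\le L(m+1)$.
\end{proof}

\subsection{Separating Subsets of the Cube}
Let $m\ge1$ and $N=2^m$. For $S\subseteq\bcube^m$, let $A_S$ be the matrix with $m+1$ columns that contains the row $(v,1)$ twice if $v\in S$, and once if $v\in\bcube^m\setminus S$. (The extra copy of the cube serves only to keep the matrix well conditioned.) Our queries come from the set
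\[
\cX=\bigl\{(Ly,z):\ y\in\{0,1\}^m,\ z\in\Z,\ |z|\le L(m+1)\bigr\},
\]
which has size $2^{O(m)}$. For $x\in\cX$, the vector $A_Sx$ has at most $2N$ entries, each an integer of absolute value at most $3Lm$. Therefore
\begin{equation}\label{eqn:size}
\Phi(A_Sx)\le2N(3Lm)^p.
\end{equation}

\begin{lemma}\label{lem:separate}
For any $S,S'\subseteq\bcube^m$, some $x\in\cX$ satisfies
\[
|\Phi(A_Sx)-\Phi(A_{S'}x)|\ge\frac{\gamma}{2m}\sqrt{|S\triangle S'|}.
\]
\end{lemma}
\begin{proof}
Let $u=\mathbf 1_S-\mathbf 1_{S'}$. By~\eqref{eqn:parseval}, some $y\in\{0,1\}^m$ has $|\sum_vu(v)\chi_y(v)|\ge\|u\|_2=\sqrt{|S\triangle S'|}$. Define
\[
\mu(t)=\sum_{v:\,\langle v,y\rangle=t}u(v),\qquad t\in\{-m,\dots,m\}.
\]
If exactly $j$ indices $i$ have $y_i=1$ and $v_i=-1$, then $\langle v,y\rangle=\|y\|_1-2j$ and $\chi_y(v)=(-1)^j$. Thus $\langle v,y\rangle$ takes at most $m+1\le2m$ values and determines $\chi_y(v)$. It follows that
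\[
\sqrt{|S\triangle S'|}\le\sum_t|\mu(t)|\le2m\max_t|\mu(t)|.
\]
Take $z$ from Lemma~\ref{lem:line} and $x=(Ly,z)$. The claim follows because
\[
\Phi(A_Sx)-\Phi(A_{S'}x)=\sum_vu(v)\,\phi(L\langle v,y\rangle+z)=\sum_t\mu(t)\,\phi(Lt+z).\qedhere
\]
\end{proof}

\subsection{Space Lower Bound on $Q_p$}
\begin{theorem}\label{thm:main}
Let $p\in[0,\infty)\setminus2\Z^+$. There is $\eps_0>0$, depending only on $p$, such that the following holds for $0<\eps<\eps_0$. Put $\lambda=\log_2(1/\eps)$ and $N_0=\eps^{-2}\lambda^{-2p-2}$. If $d\ge\log_2N_0$ and $n\ge dN_0$, then every $\ell_p$ subspace sketch has
\[
\Omega\Bigl(\frac{d}{\eps^2\log^{2p+4}(1/\eps)}\Bigr)
\]
bits. This remains true if the sketch only has to handle matrices with entries in $\{-1,0,1\}$ and $\kappa(A)\le\sqrt2$.
\end{theorem}
\begin{proof}
Let $c=\min\{1/2,\ \gamma/(48(6L)^p)\}$, and let $N=2^m$ be the largest power of two not exceeding $c^2N_0$. For small $\eps_0$ we have $1\le m\le2\lambda$. We also have $m+1\le d$ and $2Nd\le n$, and
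\begin{equation}\label{eqn:choice}
\frac{8(3L)^p}{\gamma}\,\eps\, m^{p+1}\sqrt N\le\frac{8(3L)^p}{\gamma}\,2^{p+1}c\le\frac13.
\end{equation}

\emph{The instance.} Let $b=\lfloor d/(m+1)\rfloor$, and let $S_1,\dots,S_b$ be independent uniformly random subsets of $\bcube^m$. Together they form a uniform string of $bN$ bits. Let $A$ be block diagonal with blocks $A_{S_1},\dots,A_{S_b}$. If $d-b(m+1)>0$, add a last block consisting of that many columns of $A_\emptyset$. This uses at most $2Nd$ rows, and we append zero rows to reach $n$. Since $A_\emptyset^TA_\emptyset=NI$, we have $NI\preceq A^TA\preceq2NI$, so $\kappa(A)\le\sqrt2$. Placing $x\in\cX$ in the coordinates of block $i$, with zeros elsewhere, gives a query to $A$ whose true value is $\Phi(A_{S_i}x)$.

\emph{Recovery.} Suppose there is an $s$-bit sketch. Store $\ell$ independent sketches of $A$, with $\ell$ odd, and let $e_i(x)$ be the median of their answers to the query $x$ in block $i$. Say that a set $S$ \emph{fits} block $i$ if
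\[
|e_i(x)-\Phi(A_Sx)|\le\eps\,\Phi(A_Sx)\qquad\text{for all }x\in\cX.
\]
The decoder outputs a set $S_i'$ that fits block $i$, or the empty set if there is none.

By Hoeffding's inequality and a union bound over $\cX$, the true set $S_i$ fails to fit with probability at most $|\cX|e^{-\ell/18}$. This is at most $1/9$ for some $\ell=O(m)$. If $S_i$ fits, then so does $S_i'$. In that case Lemma~\ref{lem:separate} and~\eqref{eqn:size} give
\[
\frac{\gamma}{2m}\sqrt{|S_i\triangle S_i'|}\le4\eps N(3Lm)^p,
\]
and so $|S_i\triangle S_i'|\le N/9$ by~\eqref{eqn:choice}. Hence $\E|S_i\triangle S_i'|\le N/9+N/9<N/4$ for every $i$.

Lemma~\ref{lem:index} now yields $\ell s\ge bN/6$. Therefore $s=\Omega(dN/m^2)=\Omega(dN_0/\lambda^2)$, as claimed.
\end{proof}

\begin{remark}
For $p\in2\Z^+$ the argument stops at Lemma~\ref{lem:summable}. Every difference $\Delta^r\phi$ is then a polynomial, so it is either zero or not summable.
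\end{remark}

\section{Lower Bounds for $M$-estimators}
Section~\ref{sec:lb} used only two properties of $\phi$:
\begin{enumerate}
\item[(i)] $\phi(0)=0$, and $0\le\phi(t)\le|t|^p$ for all nonzero integers $t$;
\item[(ii)] the conclusion of Lemma~\ref{lem:summable}.
\end{enumerate}
Theorem~\ref{thm:main} therefore holds for every $\phi$ with these properties, with constants depending on $\phi$ and $p$. We check them for the five loss functions considered in~\cite{LWW}. Four of these have a scale parameter $\tau$, which we may set to $1$ by rescaling the queries and the answers.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
 & $\phi(t)$ & $\phi''(t)$ for $|t|>1$\\ \hline
$L_1$-$L_2$ & $2(\sqrt{1+t^2/2}-1)$ & $(1+t^2/2)^{-3/2}$\\
Huber & $t^2/2$ if $|t|\le1$, and $|t|-1/2$ otherwise & $0$\\
Fair & $|t|-\ln(1+|t|)$ & $(1+|t|)^{-2}$\\
Cauchy & $\frac12\ln(1+t^2)$ & $(1-t^2)(1+t^2)^{-2}$\\
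Tukey, exponent $q\ge0$ & $\min\{|t|^q,1\}$ & $0$
\end{tabular}
\end{center}

\begin{theorem}\label{thm:m}
Let $\phi$ be one of these functions, and let $\eps$, $d$ and $n$ be as in Theorem~\ref{thm:main} with $p=1$ and with $\eps_0$ sufficiently small. Then every subspace sketch for $\Phi$ has $\Omega\bigl(d/(\eps^2\log^6(1/\eps))\bigr)$ bits.
\end{theorem}
\begin{proof}
Halving $\phi$ does not change the problem, and $\phi/2$ satisfies (i) with $p=1$. For (ii), take $r=2$. The table shows that $\phi''(t)=O(t^{-2})$ as $|t|\to\infty$, so $\Delta^2\phi$ is summable. It is not identically zero, since $\Delta^2\phi(-1)=2\phi(1)>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CMS} B.~Chazelle, J.~Matou\v{s}ek and M.~Sharir. An elementary approach to lower bounds in geometric discrepancy. \emph{Discrete Comput. Geom.}, 13:363--381, 1995.

\bibitem{DN} I.~Dinur and K.~Nissim. Revealing information while preserving privacy. In \emph{PODS}, 2003.

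\bibitem{DY} C.~Dwork and S.~Yekhanin. New efficient attacks on statistical disclosure control mechanisms. In \emph{CRYPTO}, 2008.

\bibitem{HLW} P.~Huang, Y.~Li and X.~Wu. Near-tight robust coresets for clustering in Euclidean spaces. arXiv:2611.34063, 2026.

\bibitem{Indyk} P.~Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. \emph{J. ACM}, 53(3):307--323, 2006.

\bibitem{KNW} D.~M. Kane, J.~Nelson and D.~P. Woodruff. An optimal algorithm for the distinct elements problem. In \emph{PODS}, 2010.

\bibitem{Li} Y.~Li. A near-optimal lower bound for $\ell_p$-subspace embeddings, $1\le p<2$. arXiv:2608.14201, 2026.

\bibitem{LLW} Y.~Li, H.~Lin and D.~P. Woodruff. The $\ell_p$-subspace sketch problem in small dimensions with applications to support vector machines. In \emph{SODA}, 2023. arXiv:2211.07132.

\bibitem{LWW} Y.~Li, R.~Wang and D.~P. Woodruff. Tight bounds for the subspace sketch problem with applications. \emph{SIAM J. Comput.}, 50(4):1287--1335, 2021. arXiv:1904.05543.

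\bibitem{LMTU} E.~Liberty, M.~Mitzenmacher, J.~Thaler and J.~Ullman. Space lower bounds for itemset frequency sketches. In \emph{PODS}, 2016. arXiv:1407.3740.

\bibitem{MNSW} P.~B. Miltersen, N.~Nisan, S.~Safra and A.~Wigderson. On data structures and asymmetric communication complexity. \emph{J. Comput. Syst. Sci.}, 57(1):37--49, 1998.

\bibitem{Plotkin} A.~I. Plotkin. Continuation of $L^p$-isometries. \emph{J. Soviet Math.}, 2:143--165, 1974.

\bibitem{Rudin} W.~Rudin. $L^p$-isometries and equimeasurability. \emph{Indiana Univ. Math. J.}, 25(3):215--228, 1976.
\end{thebibliography}

\end{document}
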